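\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Joint Cumulants of Conductance and Shot Noise]{A Short Proof of the
Asymptotics of the Joint Cumulants of Conductance and Shot Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Mezzadri and Simm on
the large-$n$ behaviour of the joint cumulants of conductance and shot noise in
a chaotic cavity. One integration by parts produces a fixed-point equation for
a formal power series, and two iterations give the cumulant generating function
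in closed form to the required accuracy. No integrable hierarchy is used, and
there is no recurrence for the cumulants to solve. The theorem was obtained for
$\beta=1,4$; the present argument holds for every real $\beta>0$. It also proves
the conjecture of Khoruzhenko, Savin and Sommers on the odd cumulants of the
shot noise, which the original proof did not reach.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Background}

The electric current through a small phase-coherent cavity is governed by a
scattering matrix. When the classical motion inside the cavity is chaotic, this
matrix is modelled by Random Matrix Theory (RMT), and the \textit{conductance}
and the \textit{shot noise} become random variables (see the
reviews~\cite{Bee97,FS26}). Both are asymptotically Gaussian when the number $n$
of open channels is large. Their higher cumulants measure the departure from the
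Gaussian law. If the two leads have nearly the same width, these cumulants are
unusually small, and their order of magnitude can depend on the parity of the
index.

Osipov and Kanzieper~\cite{OK08,OK09} found the asymptotics for the symmetry
index $\beta=2$ by means of integrable systems. Khoruzhenko, Savin and
Sommers~\cite{KSS09} computed many cumulants exactly with Schur functions, and
from them conjectured the answer for $\beta=1$. Mezzadri and Simm~\cite{MS13}
then determined the leading term of the joint cumulants for $\beta=1,4$. Their
proof combines the Pfaff-KP equation with Virasoro constraints to obtain two
nonlinear differential-difference equations. These are converted into
recurrences, whose limits are identified by induction and then solved with
generating functions and identities for Jacobi polynomials. We know of no other
proof. Two questions were left open in~\cite{MS13}: whether the formulae hold
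for all $\beta>0$, and the conjecture of~\cite{KSS09} on the odd cumulants of
the shot noise.

In this article we prove the theorem of Mezzadri and Simm by an elementary
argument, which answers both questions as well. The whole proof is contained in
Secs.~\ref{sec:loop} and~\ref{sec:asym}.

Our tool is the \textit{loop equation}, which is the generating series of the
Virasoro constraints. Solving it by iteration is a classical idea, developed by
Ambj{\o}rn \textit{et al.}~\cite{ACKM93} and, for general $\beta$, by Chekhov
and Eynard~\cite{CE06}. Johansson~\cite{Joh98} used it, together with Chebyshev
polynomials, to prove central limit theorems. Borot and Guionnet~\cite{BG13}
justified the iteration to all orders for potentials that are analytic near the
support, a hypothesis that the Jacobi weight does not satisfy in general.
Closest to our setting is the work of Forrester, Rahman and Witte~\cite{FRW17},
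who derived the loop equations of the Jacobi $\beta$-ensemble by Aomoto's
integration by parts and computed the first few orders of the expansion.

We borrow the method from these papers, but use none of their results. Two
features keep the argument short. A cumulant is a single Taylor coefficient, so
the usual analytic estimates reduce to an inequality in finite dimensions.
Moreover, once a square has been completed, the exponents of the Jacobi weight
enter the equation only through a shift of $n$ and two explicit source terms.

\subsection{The Landauer-B\"uttiker Theory and the Jacobi Ensemble}

Consider a cavity attached to two ideal leads carrying $m$ and $n$ channels,
$m\ge n$. In natural units the conductance and the shot noise are
\begin{equation}
\label{eq:GP}
G:=\sum_{j=1}^n T_j \quad\text{and}\quad P:=\sum_{j=1}^n T_j(1-T_j),
\end{equation}
where $T_1,\dotsc,T_n\in[0,1]$ are the transmission eigenvalues. In RMT their
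joint density is proportional to
\begin{equation}
\label{eq:jpdf}
\prod_{j=1}^n T_j^{\alpha}(1-T_j)^{\delta/2}
\prod_{1\le i<j\le n}\lvert T_i-T_j\rvert^{\beta},
\end{equation}
with $\alpha=\frac{\beta}{2}(m-n+1)-1$. Dyson's symmetry classes have
$\beta\in\{1,2,4\}$ and $\delta=0$, while the superconducting classes have
$\delta\in\{-1,1,2\}$~\cite{Bee97,DBB10}.

We take~\eqref{eq:jpdf} as the definition of the model and denote its
expectation by $\E$. Throughout, $\beta>0$, $\alpha>-1$ and $\delta>-2$ are
arbitrary real numbers that do not depend on $n$. This includes every symmetry
class with $m-n$ fixed.

\section{Main Results and Discussions}
\label{sec:results}

\subsection{Conductance and Shot Noise}

The joint cumulants $\kappa_{l,k}$ are defined by
\begin{equation}
\label{eq:cum}
\log\E\,e^{zG+wP}=\sum_{l,k\ge0}\kappa_{l,k}\frac{z^lw^k}{l!\,k!}.
\end{equation}
For $\beta=1,4$ the following statement is Theorem~2.1 of~\cite{MS13}.

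\begin{theorem}
\label{th:main}
Fix $\beta>0$, $\alpha>-1$ and $\delta>-2$, and let
\begin{equation}
\label{eq:excl}
(l,k)\notin\{(0,0),(1,0),(0,1),(2,0),(0,2)\}.
\end{equation}
If $l$ is odd, then
\begin{equation}
\label{eq:odd}
\lim_{n\to\infty}n^{l+k}\kappa_{l,k}
=(\delta/2-\alpha)(\alpha+\delta/2+2-\beta)
\frac{(l+k-1)!}{\beta(2\beta)^l(4\beta)^k}.
\end{equation}
If $l$ is even, then
\begin{multline}
\label{eq:even}
\lim_{n\to\infty}n^{l+k-1}\kappa_{l,k}\\
=(-1)^k\left(\frac{\beta}{2}-1\right)\frac{(l+k-2)!}{(4\beta)^{l+k}}
\sum_{j=0}^k\binom{2j+l}{j+l/2}\binom{k}{j}(-2)^{-j}.
\end{multline}
\end{theorem}

The right-hand side of~\eqref{eq:even} vanishes when $l=0$ and $k$ is odd. To
describe the true leading term in that case, and for use in the proofs, we set
\begin{equation}
\label{eq:par}
\begin{gathered}
\gamma:=\frac1\beta-\frac12,\qquad
A_+:=\frac{\delta}{2\beta}+\frac\gamma2,\qquad
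A_-:=\frac{\alpha}{\beta}+\frac\gamma2,\\
c_\pm:=\beta A_\pm(A_\pm+\gamma)-\frac18,\qquad N:=n+A_++A_-.
\end{gathered}
\end{equation}
We always take $n$ so large that $N\ge1$.

\begin{theorem}
\label{th:noise}
For the same $\alpha,\beta,\delta$ and every odd $k\ge3$,
\begin{equation}
\label{eq:noise}
\lim_{n\to\infty}n^k\kappa_{0,k}=-(c_++c_-)\frac{(k-1)!}{(4\beta)^k}.
\end{equation}
\end{theorem}

\begin{remark}
For $\beta=1$, $\delta=0$ and $m=n$ we have $\alpha=-1/2$, $c_+=1/16$ and
$c_-=-3/16$. The limit~\eqref{eq:noise} is then $(k-1)!/2^{2k+3}$, as
conjectured in~\cite{KSS09}.
\end{remark}

\subsection{The Deformed Generating Function}

Both theorems are read off from one formula. Put $x_j:=2T_j-1$, let $C_r$ be the
Chebyshev polynomial normalized by $C_r(\cos\theta)=2\cos r\theta$, and write
$p_r:=\sum_jC_r(x_j)$ for $r\ge1$. Then
\begin{equation}
\label{eq:GPp}
G=\frac n2+\frac{p_1}{4},\qquad P=\frac n8-\frac{p_2}{16}.
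\end{equation}
Introduce formal variables $\mathbf t=(t_1,t_2,\dotsc)$ and the power series
\begin{equation}
\label{eq:F}
F_n(\mathbf t):=\log\E\exp\Bigl(\beta N\sum_{r\ge1}\frac{t_rp_r}{r}\Bigr),
\qquad
M(u):=1+\sum_{r\ge1}t_r(u^r+u^{-r}).
\end{equation}
The logarithm and the inverse of $M$ are always expanded in $\mathbf t$. With
$[u^r]$ denoting the coefficient of $u^r$, define
\begin{equation}
\label{eq:HL}
\lambda_r:=[u^r]\log M,\qquad H:=[u^0](M\log M),\qquad
\Lambda:=\sum_{r\ge1}r\lambda_r^2 .
\end{equation}
These series do not depend on $n$. A formal series is said to be $O(N^{-p})$ if
each of its coefficients is; no uniformity among the coefficients is implied.

\begin{theorem}
\label{th:F}
Let $h_r:=2A_++2(-1)^rA_-$. As $n\to\infty$,
\begin{multline}
\label{eq:Fexp}
F_n=\beta N\sum_{r\ge1}\frac{Nt_r^2-h_rt_r}{r}-\beta\gamma NH\\
+c_+\log M(1)+c_-\log M(-1)+\beta\gamma^2\Lambda+O(N^{-1}).
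\end{multline}
\end{theorem}

\begin{remark}
Each term in~\eqref{eq:Fexp} is of a known type. To leading order,
$M(e^{i\theta})/\pi$ is the density of the angles $\arccos x_j$ in the deformed
ensemble, so $-H$ is the familiar entropy correction for $\beta\ne2$. The series
$\Lambda$ corresponds to the term studied by Zabrodin and Wiegmann~\cite{ZW06}
and, in the presence of a hard edge, by Borot \textit{et al.}~\cite{BEMN11}. For
$\beta=2$, expansions of this kind with analytic potentials were proved by
Charlier and Gharakhloo~\cite{CG21}.
\end{remark}

\begin{remark}
Formula~\eqref{eq:Fexp} explains the role of parity. The series $H$ and
$\Lambda$ are unchanged when the two edges of the spectrum are interchanged.
Cumulants with $l$ odd therefore come only from the edge terms $\log M(\pm1)$,
which are smaller than the entropy term by a factor $N$.
\end{remark}

In Sec.~\ref{sec:loop} we derive an exact equation for the gradient of $F_n$. In
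Sec.~\ref{sec:asym} we iterate it twice to obtain Theorem~\ref{th:F}, and then
extract the cumulants.

\section{The Loop Equation for Finite $n$}
\label{sec:loop}

\subsection{Formal Series}

We work with power series in $\mathbf t$ whose coefficients are formal Laurent
series in $u$, each with finitely many negative powers. A dot denotes
$u\,\partial/\partial u$. Set
\[
\xi:=\tfrac12(u^{-1}+u),\qquad s:=\tfrac12(u^{-1}-u),
\]
so that $s^2=\xi^2-1$, $\dot\xi=-s$, $\dot s=-\xi$ and $C_r(\xi)=u^r+u^{-r}$.

Let $\Sym$ be the subring of series whose coefficients are polynomials in $\xi$,
that is, Laurent polynomials invariant under $u\mapsto u^{-1}$. It contains $M$,
$1/M$ and $\log M$. We write $g_1\equiv g_2$ if $g_1-g_2\in\Sym$. For
expressions that have not yet been averaged, the polynomials in $\xi$ may also
depend polynomially on the $x_j$. We shall need the two series
\begin{equation}
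\label{eq:q}
q_\pm:=\sum_{r\ge1}r(\pm u)^r=\frac{\pm u}{(1\mp u)^2}=\frac{1}{2(\pm\xi-1)}.
\end{equation}

Define the potential and the deformed average by
\[
V(x):=\beta N\sum_{r\ge1}\frac{t_rC_r(x)}{r},\qquad
\av{X}:=\frac{\E\bigl[Xe^{\sum_jV(x_j)}\bigr]}{\E\bigl[e^{\sum_jV(x_j)}\bigr]}.
\]
The $p_r$ are generated by the Poisson kernel:
\[
\omega(x):=\frac{s}{\xi-x}=1+\sum_{r\ge1}C_r(x)u^r,\qquad
W:=\sum_{j=1}^n\omega(x_j)=n+\sum_{r\ge1}p_ru^r .
\]
If $D:=\sum_{r\ge1}ru^r\,\partial/\partial t_r$, then differentiation under the
expectation gives
\begin{equation}
\label{eq:D}
DF_n=\beta N\bigl(\av W-n\bigr),\qquad
D\av W=\beta N\bigl(\av{W^2}-\av W^2\bigr).
\end{equation}
Our unknown is the power series
\begin{equation}
\label{eq:y}
y:=\sum_{r\ge1}\bigl(\av{p_r}-2Nt_r+h_r\bigr)u^r .
\end{equation}

\subsection{Integration by Parts}

\begin{lemma}
\label{le:loop}
With $R:=(4/\beta)(c_+q_++c_-q_-)$, the following holds exactly:
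\begin{equation}
\label{eq:loop}
2NMy+2\gamma N\dot M+y^2+2\gamma\dot y+\frac{Dy}{\beta N}\equiv R .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
f(x):=\frac{x^2-1}{\xi-x}=s\,\omega(x)-\xi-x .
\]
This is a power series in $u$ whose coefficients are polynomials vanishing at
$x=\pm1$. Multiply the deformed density of $x_1,\dotsc,x_n$ by $f(x_j)$. Since
$\beta>0$, $\alpha>-1$ and $\delta>-2$, each coefficient of the product is
absolutely continuous in $x_j$ and vanishes at $x_j=\pm1$. Its $x_j$-derivative
therefore integrates to zero, and summing over $j$ gives
\begin{multline}
\label{eq:ibp}
\biggl\langle\sum_{j}\Bigl(f'(x_j)+\frac\delta2\,\frac{f(x_j)}{x_j-1}
+\alpha\frac{f(x_j)}{x_j+1}+f(x_j)V'(x_j)\Bigr)\\
+\beta\sum_{i<j}\frac{f(x_i)-f(x_j)}{x_i-x_j}\biggr\rangle=0 .
\end{multline}
Directly from the definitions,
\begin{align*}
\frac{f(x_i)-f(x_j)}{x_i-x_j}&=\omega(x_i)\omega(x_j)-1, &
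f'&=\omega^2-1,\\
\frac{f(x)}{x\mp1}&=\frac{\xi\pm1}{s}\,\omega(x)-1, &
\omega^2&=\dot\omega+\frac{\xi}{s}\,\omega .
\end{align*}
Also, $(x^2-1)V'(x)-s^2V'(\xi)$ is divisible by $\xi-x$, so
\[
f(x)V'(x)\equiv\beta v\,\omega(x),\qquad\text{where}\quad
v:=\frac{sV'(\xi)}{\beta}=N\sum_{r\ge1}t_r(u^{-r}-u^r).
\]
Modulo constants, the first and last terms of~\eqref{eq:ibp} add up to
$\frac\beta2W^2+\beta\gamma\sum_j\omega(x_j)^2$. After multiplication by
$2/\beta$, Eq.~\eqref{eq:ibp} thus becomes
\begin{equation}
\label{eq:raw}
\av{W^2}+2\gamma\av{\dot W}+2(h+v)\av W\equiv0,
\end{equation}
where
\[
h:=A_+\frac{\xi+1}{s}+A_-\frac{\xi-1}{s}
=A_+\frac{1+u}{1-u}+A_-\frac{1-u}{1+u}=A_++A_-+\sum_{r\ge1}h_ru^r .
\]

We now complete the square. By the definitions of $N$ and $y$,
\[
Z:=\av W+h+v=NM+y,
\]
and~\eqref{eq:raw} reads
\begin{equation}
\label{eq:square}
Z^2+2\gamma\dot Z+\bigl(\av{W^2}-\av W^2\bigr)
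\equiv(h+v)^2+2\gamma(\dot h+\dot v).
\end{equation}
The series $v/s$, $sh$, $s^2$ and $\dot v$ lie in $\Sym$, and hence so do $hv$
and $v^2$. Furthermore,
\[
h^2\equiv4A_+^2q_++4A_-^2q_-,\qquad \dot h=2A_+q_++2A_-q_- .
\]
The right-hand side of~\eqref{eq:square} is therefore congruent to
$4\sum_\pm A_\pm(A_\pm+\gamma)q_\pm$. On the left-hand side, \eqref{eq:D}
and~\eqref{eq:y} give
\[
\av{W^2}-\av W^2=\frac2\beta\sum_{r\ge1}ru^{2r}+\frac{Dy}{\beta N}
=\frac{q_++q_-}{2\beta}+\frac{Dy}{\beta N}.
\]
Substituting $Z=NM+y$ and discarding $N^2M^2\in\Sym$ yields~\eqref{eq:loop}.
\end{proof}

\section{Asymptotic Analysis}
\label{sec:asym}

\subsection{The Fixed-Point Equation}

To remove the unspecified element of $\Sym$ from~\eqref{eq:loop}, we use the
linear operator
\[
\K g:=\sum_{r\ge1}u^r\bigl([u^r]-[u^{-r}]\bigr)\frac{g}{M},
\]
which does not depend on $n$. It annihilates $\Sym$, and $\K(My)=y$ because $y$
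contains only positive powers of $u$. Put
\[
\phi(u):=\sum_{r\ge1}r\lambda_ru^r .
\]
Since $\log M=\lambda_0+\sum_{r\ge1}\lambda_r(u^r+u^{-r})$, we have
\begin{equation}
\label{eq:phi}
\dot M/M=\phi(u)-\phi(u^{-1}),
\end{equation}
and so $\K\dot M=2\phi$. Applying $\K$ to~\eqref{eq:loop} gives
\begin{equation}
\label{eq:fix}
y=-2\gamma\phi+\frac{1}{2N}\,
\K\Bigl(R-y^2-2\gamma\dot y-\frac{Dy}{\beta N}\Bigr).
\end{equation}

\begin{lemma}
\label{le:iter}
As $n\to\infty$,
\begin{equation}
\label{eq:iter}
y=-2\gamma\phi+\frac{1}{2N}\K R-\frac{2\gamma^2}{N}\K(\phi^2-\dot\phi)+O(N^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Give the monomial $u^it_{r_1}\dotsm t_{r_p}$ the weight $i+r_1+\dotsb+r_p$. For
a series $g$ with no negative powers of $u$, let $\norm g_d$ be the sum of the
absolute values of its coefficients of weight at most $d$. There are finitely
many such coefficients.

The operator $\K$ never lowers the weight. Indeed, the monomials of $1/M$ have
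nonnegative weight, and after the division by $M$ a power $u^i$ is kept if
$i>0$, deleted if $i=0$, and replaced by $-u^{-i}$ if $i<0$. Hence
$\norm{\K g}_d\le B_d\norm g_d$ for some $B_d$ independent of $n$. The operators
$u\,\partial/\partial u$ and $D$ preserve the weight, and $\norm y_0=0$, so
\[
\norm{\dot y}_d\le d\norm y_d,\qquad \norm{Dy}_d\le d\norm y_d,\qquad
\norm{y^2}_d\le\norm y_{d-1}^2 .
\]
It follows from~\eqref{eq:fix} that, for $d\ge1$ and some $B_d'$ independent
of $n$,
\[
\norm y_d\le B_d'\bigl(1+\norm y_{d-1}^2\bigr)+\frac{B_d'}{N}\norm y_d .
\]
For $N\ge2B_d'$ the last term can be absorbed into the left-hand side. By
induction on $d$, each $\norm y_d$ stays bounded as $n\to\infty$; that is,
$y=O(1)$.

Inserting this bound into the right-hand side of~\eqref{eq:fix} gives
$y=-2\gamma\phi+O(N^{-1})$. Inserting that estimate in turn
gives~\eqref{eq:iter}.
\end{proof}

\subsection{The Generating Function}

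Each term of~\eqref{eq:iter} is a gradient in $\mathbf t$.

\begin{lemma}
\label{le:grad}
We have
\[
2\phi=DH,\qquad \K q_\pm=\tfrac12D\log M(\pm1),\qquad
\K(\phi^2-\dot\phi)=-\tfrac12D\Lambda .
\]
\end{lemma}

\begin{proof}
The first identity follows from
\[
\frac{\partial H}{\partial t_r}=[u^0]\bigl((u^r+u^{-r})(1+\log M)\bigr)=2\lambda_r .
\]

For the second, the coefficients of $1/M-1/M(\pm1)$ are polynomials in $\xi$
that vanish at $\xi=\pm1$. By~\eqref{eq:q} this implies
$q_\pm/M\equiv q_\pm/M(\pm1)$, whence $\K q_\pm=q_\pm/M(\pm1)$. It remains to
note that $DM(\pm1)=2q_\pm$.

For the third, put $g:=\phi^2-\dot\phi$ and $\psi:=\phi(u)+\phi(u^{-1})$. The
coefficient of each monomial in $\mathbf t$ in $\phi$ is a polynomial in $u$, so
the substitution $u\mapsto u^{-1}$ is legitimate. By~\eqref{eq:phi},
\[
\frac{g(u)-g(u^{-1})}{M}=\frac{\psi\dot M}{M^2}-\frac{\dot\psi}{M}
=-u\frac{\partial}{\partial u}\frac{\psi}{M},
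\]
and therefore $[u^r]\K g=-r\,[u^r](\psi/M)$. On the other hand,
\[
\frac{\partial\Lambda}{\partial t_r}
=[u^0]\Bigl(\psi\,\frac{\partial\log M}{\partial t_r}\Bigr)
=[u^0]\frac{(u^r+u^{-r})\psi}{M}=2\,[u^r]\frac{\psi}{M}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:F}]
By~\eqref{eq:D} and~\eqref{eq:y},
\[
D\Bigl(F_n-\beta N\sum_{r\ge1}\frac{Nt_r^2-h_rt_r}{r}\Bigr)=\beta Ny,
\]
while Lemmas~\ref{le:iter} and~\ref{le:grad} give
\[
\beta Ny=D\bigl(-\beta\gamma NH+c_+\log M(1)+c_-\log M(-1)+\beta\gamma^2\Lambda\bigr)
+O(N^{-1}).
\]
The coefficient of $u^r$ in these equations is $r$ times the $t_r$-derivative
of~\eqref{eq:Fexp}. Since $F_n$ and all the explicit terms in~\eqref{eq:Fexp}
vanish at $\mathbf t=\mathbf 0$, the theorem follows.
\end{proof}

\subsection{Joint Cumulants of Conductance and Shot Noise}

We now prove Theorems~\ref{th:main} and~\ref{th:noise}. Specialize to $t_1=a$,
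$t_2=-b/2$ and $t_r=0$ for $r\ge3$, so that
\begin{equation}
\label{eq:Mab}
M(e^{i\theta})=1+2a\cos\theta-b\cos2\theta .
\end{equation}
By~\eqref{eq:GPp}, the generating function~\eqref{eq:cum} equals
$nz/2+nw/8+F_n$ when $a=z/(4\beta N)$ and $b=w/(4\beta N)$.
Assume~\eqref{eq:excl}. Then $(4\beta N)^{l+k}\kappa_{l,k}$ is the derivative
$\partial_a^l\partial_b^kF_n$ at $a=b=0$, and the first sum in~\eqref{eq:Fexp}
does not contribute to it.

Write $H_{l,k}$ and $\Lambda_{l,k}$ for the same derivatives of $H$ and
$\Lambda$. Since $M(\pm1)=1\pm2a-b$ and $-\beta\gamma=\beta/2-1$,
Theorem~\ref{th:F} gives
\begin{multline}
\label{eq:master}
(4\beta N)^{l+k}\kappa_{l,k}=\Bigl(\frac\beta2-1\Bigr)NH_{l,k}
-2^l(l+k-1)!\,\bigl((-1)^lc_++c_-\bigr)\\
+\beta\gamma^2\Lambda_{l,k}+O(N^{-1}).
\end{multline}
We examine three cases, recalling that $N/n\to1$.

\smallskip
\noindent\textit{The case of odd $l$.}
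Changing the sign of $a$ in~\eqref{eq:Mab} amounts to the shift
$\theta\mapsto\theta+\pi$. This leaves $H$ unchanged and multiplies $\lambda_r$
by $(-1)^r$. Hence $H$ and $\Lambda$ are even in $a$, and
$H_{l,k}=\Lambda_{l,k}=0$. Formula~\eqref{eq:odd} now follows
from~\eqref{eq:master}, because
\[
c_+-c_-=\beta(A_+-A_-)(A_++A_-+\gamma)
=\frac{(\delta/2-\alpha)(\alpha+\delta/2+2-\beta)}{\beta}.
\]

\smallskip
\noindent\textit{The case of even $l$.}
Only the first term of~\eqref{eq:master} survives after division by $N$. For
$d\ge2$ the $d$-th derivative of $X\log X$ at $X=1$ is $(-1)^d(d-2)!$, so
\[
H_{l,k}=(-1)^k(l+k-2)!\int_0^{2\pi}(2\cos\theta)^l(-\cos2\theta)^k\,
\frac{d\theta}{2\pi}.
\]
Write $-\cos2\theta=1-\frac12(2\cos\theta)^2$ and expand by the binomial
theorem. The mean of $(2\cos\theta)^{2p}$ is $\binom{2p}{p}$, so the integral
equals
\[
\sum_{j=0}^k\binom kj(-2)^{-j}\binom{2j+l}{j+l/2}.
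\]
This proves~\eqref{eq:even} and completes the proof of Theorem~\ref{th:main}.

\smallskip
\noindent\textit{The case $l=0$ with $k$ odd.}
When $a=0$, changing the sign of $b$ amounts to the shift
$\theta\mapsto\theta+\pi/2$. This leaves $H$ unchanged and multiplies
$\lambda_{2r}$ by $(-1)^r$, while the $\lambda_r$ with $r$ odd vanish. Hence
$H_{0,k}=\Lambda_{0,k}=0$, and~\eqref{eq:master} reduces to~\eqref{eq:noise}.
This proves Theorem~\ref{th:noise}.\qed

\begin{remark}
Equation~\eqref{eq:master} can be tested against exact results. For $\beta=1$,
$\delta=0$ and $m=n$ one finds $N=n$, $H_{4,0}=12$ and $\Lambda_{4,0}=60$. Thus
\[
\kappa_{4,0}=-\frac{3}{128n^3}+\frac{27}{256n^4}+O(n^{-5}),
\]
in agreement with the finite-$n$ expression in~\cite{KSS09}. For $\beta=2$ and
$\alpha=\delta=0$ we have $\gamma=0$ and $c_\pm=-1/8$. Then~\eqref{eq:master}
gives $n^{l+k}\kappa_{l,k}\to(l+k-1)!/(4^{l+1}8^k)$ for even $l$, which contains
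the asymptotics of the conductance and shot noise cumulants found
in~\cite{OK08,OK09}.
\end{remark}

\section{Conclusions and Open Problems}

The asymptotics of the joint cumulants of conductance and shot noise follow from
the single identity~\eqref{eq:loop}, in which $\beta$ is a free parameter. The
binomial sum in~\eqref{eq:even} is a Taylor coefficient of an entropy, and the
product in~\eqref{eq:odd} is the difference between the contributions of the two
edges of the spectrum. The sum of these contributions gives the odd cumulants of
the shot noise. Further terms of the expansion can be obtained by continuing to
iterate~\eqref{eq:fix}.

We have not rederived the finite-$n$ differential equations of~\cite{MS13}, nor
the results of that paper on the Wigner delay time. Our argument relies on
$\alpha$ and $\delta$ being fixed, which is what makes the limiting density $M$
linear in $\mathbf t$. It would be interesting to find an equally short
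treatment of leads whose widths differ by an amount proportional to $n$, and of
the delay time, where only finitely many moments exist.

\begin{thebibliography}{99}

\bibitem{ACKM93}
J.~Ambj{\o}rn, L.~Chekhov, C.~F.~Kristjansen and Yu.~Makeenko,
\textit{Matrix model calculations beyond the spherical limit},
Nucl. Phys. B \textbf{404} (1993), 127--172.

\bibitem{Bee97}
C.~W.~J.~Beenakker,
\textit{Random-matrix theory of quantum transport},
Rev. Mod. Phys. \textbf{69} (1997), 731--808.

\bibitem{BEMN11}
G.~Borot, B.~Eynard, S.~N.~Majumdar and C.~Nadal,
\textit{Large deviations of the maximal eigenvalue of random matrices},
J. Stat. Mech. (2011), P11024; arXiv:1009.1945.

\bibitem{BG13}
G.~Borot and A.~Guionnet,
\textit{Asymptotic expansion of $\beta$ matrix models in the one-cut regime},
Comm. Math. Phys. \textbf{317} (2013), 447--483; arXiv:1107.1167.

\bibitem{CG21}
C.~Charlier and R.~Gharakhloo,
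\textit{Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type
potential and Fisher-Hartwig singularities},
Adv. Math. \textbf{383} (2021), 107672; arXiv:1902.08162.

\bibitem{CE06}
L.~Chekhov and B.~Eynard,
\textit{Matrix eigenvalue model: Feynman graph technique for all genera},
J. High Energy Phys. (2006), no.~12, 026.

\bibitem{DBB10}
J.~P.~Dahlhaus, B.~B\'eri and C.~W.~J.~Beenakker,
\textit{Random-matrix theory of thermal conduction in superconducting quantum
dots}, Phys. Rev. B \textbf{82} (2010), 014536.

\bibitem{FRW17}
P.~J.~Forrester, A.~A.~Rahman and N.~S.~Witte,
\textit{Large $N$ expansions for the Laguerre and Jacobi $\beta$ ensembles from
the loop equations},
J. Math. Phys. \textbf{58} (2017), 113303; arXiv:1707.04842.

\bibitem{FS26}
Y.~V.~Fyodorov and D.~V.~Savin,
\textit{Random matrix theory for chaotic wave scattering and transport},
arXiv:2606.10957 (2026).

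\bibitem{Joh98}
K.~Johansson,
\textit{On fluctuations of eigenvalues of random Hermitian matrices},
Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem{KSS09}
B.~A.~Khoruzhenko, D.~V.~Savin and H.-J.~Sommers,
\textit{Systematic approach to statistics of conductance and shot-noise in
chaotic cavities},
Phys. Rev. B \textbf{80} (2009), 125301; arXiv:0906.0161.

\bibitem{MS13}
F.~Mezzadri and N.~J.~Simm,
\textit{Tau-function theory of chaotic quantum transport with $\beta=1,2,4$},
Comm. Math. Phys. \textbf{324} (2013), 465--513; arXiv:1206.4584.

\bibitem{OK08}
V.~Al.~Osipov and E.~Kanzieper,
\textit{Integrable theory of quantum transport in chaotic cavities},
Phys. Rev. Lett. \textbf{101} (2008), 176804.

\bibitem{OK09}
V.~Al.~Osipov and E.~Kanzieper,
\textit{Statistics of thermal to shot noise crossover in chaotic cavities},
J. Phys. A \textbf{42} (2009), 475101; arXiv:0902.3069.

\bibitem{ZW06}
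A.~Zabrodin and P.~Wiegmann,
\textit{Large $N$ expansion for the 2D Dyson gas},
J. Phys. A \textbf{39} (2006), 8933; arXiv:hep-th/0601009.

\end{thebibliography}

\end{document}
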